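\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\title{Discrete sequential packing:\\ A block-counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of Cao, Olvera-Cravioto and Shen for the \emph{discrete sequential packing} problem, in which randomly sized bundles are removed over time from a circle or a line of $n$ packages. The proof counts blocks of consecutive available packages and applies Gr\"onwall's inequality once. It yields the existence of the limiting proportion of collected packages, its explicit formula and the $O(n^{-1})$ convergence rate together, for both arrangements. The error bounds are explicit and uniform in time, and on the circle they decay faster than any exponential in $n$.
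\end{abstract}

\section{Introduction}

A warehouse that offers its packages to private drivers needs to predict how many will be left for its own vans. Cao, Olvera-Cravioto and Shen \cite{cao} model this situation by placing $n$ packages along a tour and letting drivers request bundles of consecutive packages at Poisson times. Their main theorem gives a formula for the limit, as $n\to\infty$, of the expected proportion collected by time $t$, and they show that the error is $O(n^{-1})$. These results justify the large-$n$ form of their pricing problem.

The proof in \cite{cao} conditions on the first pick-up to obtain a recursion in $n$, turns it into a partial differential equation for a generating function, and solves that equation. It then returns to the coefficients through two applications of a Tauberian theorem, each requiring its own monotonicity argument. A further comparison passes from the line to the circle.

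Here we keep $n$ fixed and follow the expected number of available blocks of each length. The proof has two steps. First, for blocks at least as long as the largest bundle, these expectations satisfy a finite linear system of differential equations. The system has an explicit solution with almost the right initial values, so Gr\"onwall's inequality applies. Second, the expected number of remaining packages is a linear expression in these block counts, with coefficients that do not depend on $n$. Substituting the explicit solution into this expression gives the formula of \cite{cao} term by term. We use no generating function, Tauberian theorem, coupling or infinite system, and no result from \cite{cao}.

Section~\ref{S.Literature} discusses earlier work and the origin of the ideas we use. The model and the theorems are stated in Section~\ref{S.Model} and proved in Section~\ref{S.Proofs}. Section~\ref{S.Numerical} works out a small example.

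\section{Literature review}\label{S.Literature}

The model is a lattice version of R\'enyi's parking problem \cite{renyi}. Bundles of size two were studied by Flory \cite{flory} and Page \cite{page}, and bundles of any one fixed size by Mackenzie \cite{mackenzie}. Coffman et al.~\cite{coffman} analyzed the continuous problem with Poisson arrivals. Short proofs are available in special cases. Gerin \cite{gerin} treats pairs, including the evolution in time and an $O(n^{-1})$ error, by coupling with a process on $\mathbb{Z}$; his argument rests on a parity rule specific to pairs. Slav\'{\i}k \cite{slavik} gives an elementary derivation of R\'enyi's constant.

Mixtures of sizes have been considered by Fan and Mani \cite{fanmani} in the continuum and, recently, by Pinsky \cite{pinsky} for two sizes on a lattice. Both study the final configuration. Pinsky finds his limits from generating functions and establishes their existence by a separate argument. He also separates a first stage from the later filling of short gaps, and our Lemma~\ref{L.Runs} is a time-dependent decomposition of the same kind.

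Closest to our method are the \emph{empty-interval} equations for random sequential adsorption, which go back at least to Cohen and Reiss \cite{cohen}. See the survey by Evans \cite{evans}, Bartelt and Privman \cite{bp} for a mixture, and Bartelt \cite{bartelt} for a finite line. Equation \eqref{eq:ode} below and the exponential form of its solution come from that literature, and we claim no novelty for them. It is also known there that, for a single size, finite-size corrections on a ring are smaller than exponential \cite[Section~2.2]{bonnier}. Penrose and Sudbury \cite{ps} give a rigorous treatment of such equations for monomers and dimers on graphs, including the construction of the infinite process.

What we add is a direct route from these equations to the full theorem of \cite{cao}. A weighted Gr\"onwall estimate on the finite system replaces the passage through the infinite lattice, and Lemma~\ref{L.Runs} accounts for the short gaps under an arbitrary bounded size distribution.

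\section{Model description}\label{S.Model}

\subsection{The pick-up process}

We follow the notation of \cite{cao}. The bundle size $B$ takes values in $\{1,\dots,m\}$, with mass function $f$, distribution function $F$ and tail $\overline F=1-F$. Packages occupy locations $1,\dots,n$ on a circle or on a line, and all are available at time zero.

Each location $i$ receives requests according to a Poisson process of rate $\lambda>0$. A request carries a size $w$ drawn from $F$ and asks for the bundle $\{i,\dots,i+w-1\}$, with indices taken modulo $n$ on the circle. All arrival processes and sizes are independent. If every package in the bundle exists and is available, the bundle is removed. Otherwise nothing happens. The set of available packages is therefore a finite Markov chain.

Let $\mathcal C(t,n,\lambda)$ and $\mathcal K(t,n,\lambda)$ be the expected numbers of packages removed by time $t$ on the circle and on the line, respectively. Put $\mathcal R(t,n,\lambda)=n-\mathcal K(t,n,\lambda)$.

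\subsection{Results for the expected number of collected packages}

Define
$$\varphi(y)=\sum_{j=1}^{m-1}\frac{\overline F(j)}{j}\,y^j,$$
so that $\varphi'(1)=E[B]-1$, and
$$\hat q(s,v)=2\sum_{i=1}^{m-1}\mathcal R(s,i,\lambda)\left((1-v)v^{m-\varphi'(1)-1}-(1-v)^2\sum_{j=m-i}^{m-1}\overline F(j)\,v^{i+j-\varphi'(1)-1}\right).$$
Empty sums are zero. The limiting proportion will be
\begin{align}
\alpha(t,\lambda)&:=1-\int_{e^{-\lambda t}}^1e^{2(\varphi(u)-\varphi(1))}\,\hat q\big(t+(\ln u)/\lambda,u\big)\,du\notag\\
&\qquad-\big(m-(m-1)e^{-\lambda t}\big)\,e^{2(\varphi(e^{-\lambda t})-\varphi(1))-\lambda t(m-\varphi'(1))}.\label{eq:alpha}
\end{align}
The following statement combines Theorems~3.3 and~3.4 of \cite{cao}, in the numbering of the arXiv version.

\begin{theorem}\label{T.Main}
For every $t\ge0$ and $\lambda>0$,
$$\lim_{n\to\infty}\frac{\mathcal K(t,n,\lambda)}{n}=\lim_{n\to\infty}\frac{\mathcal C(t,n,\lambda)}{n}=\alpha(t,\lambda),$$
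and $|\mathcal C(t,n,\lambda)/n-\alpha(t,\lambda)|=O(n^{-1})$ as $n\to\infty$.
\end{theorem}

We prove it in a quantitative form. Theorem~\ref{T.Main} is the immediate consequence obtained by taking, say, $\theta=2$.

\begin{theorem}\label{T.Bounds}
Let $\theta>1$ and $c_\theta=3m^3\theta^{2m}e^{2\varphi(\theta)}$. For all $n>2m$, $t\ge0$ and $\lambda>0$,
$$\left|\frac{\mathcal C(t,n,\lambda)}{n}-\alpha(t,\lambda)\right|\le c_\theta\,\theta^{m-n}
\quad\text{and}\quad
\left|\frac{\mathcal K(t,n,\lambda)}{n}-\alpha(t,\lambda)\right|\le c_\theta\left(\theta^{m-n}+\frac1{(\theta-1)n}\right).$$
\end{theorem}

Since $\theta$ is arbitrary, the error on the circle is smaller than any exponential. Also, $\mathcal C$, $\mathcal K$ and hence $\alpha$ are non-decreasing in $t$, so both bounds extend to $t=\infty$.

\section{Proofs}\label{S.Proofs}

The quantities $\mathcal C$, $\mathcal K$, $\mathcal R$ and $\alpha$ depend on $(t,\lambda)$ only through $\lambda t$, so we set $\lambda=1$ and drop it from the notation. Fix $\theta>1$ and $n>2m$. We treat the circle and the line together, writing
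$$\varepsilon=\theta^{m-n}\ \text{ on the circle},\qquad \varepsilon=\theta^{m-n}+\frac{1}{(\theta-1)n}\ \text{ on the line}.$$

For $k<n$, a \emph{$k$-block} is a set of $k$ consecutive locations. It is \emph{available} if all its packages are. Let $X_k(t)$ be the number of available $k$-blocks at time $t$, and let $b_k(t)=E[X_k(t)]/n$. Our first lemma compares $b_k$ with
$$p_k(t)=e^{-a_kt}\rho(t),\qquad\text{where}\quad a_k=k-\varphi'(1)\quad\text{and}\quad\rho(t)=e^{2(\varphi(e^{-t})-\varphi(1))}.$$

\begin{lemma}\label{L.Blocks}
For $m\le k<n$ and $t\ge0$, we have $|b_k(t)-p_k(t)|\le\varepsilon\,\theta^ke^{2\varphi(\theta)}e^{-t}$.
\end{lemma}

\begin{proof}
Let $I$ be a $k$-block with $m\le k<n$. Requests for bundles contained in $I$ arrive at rate
$$\sum_{w=1}^mf(w)(k-w+1)=k+1-E[B]=a_k\ge1.$$
After any such request, accepted or not, $I$ is unavailable. Hence $0\le b_k(t)\le e^{-a_kt}$. Since also $0\le\rho\le1$, the functions
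$$d_k(t):=e^{a_kt}b_k(t)-\rho(t)$$
satisfy $|d_k|\le1$.

Now suppose $m\le k\le n-m$. A bundle that meets $I$ but is not contained in it sticks out on exactly one side, because neither $I$ nor, on the circle, its complement is shorter than $m$. For a given side and a given overhang $j\in\{1,\dots,m-1\}$, there is one such bundle of each size $w>j$, so these requests have total rate $\overline F(j)$. They turn $I$ from available to unavailable exactly when the extension of $I$ by $j$ locations on that side exists and is available. Each $(k+j)$-block arises once as a left extension and once as a right extension. Summing the forward equations of the chain over $I$ therefore gives
\begin{equation}\label{eq:ode}
b_k'=-a_kb_k-2\sum_{j=1}^{m-1}\overline F(j)\,b_{k+j}.
\end{equation}
Since $a_{k+j}=a_k+j$ and $\rho'(t)=-2\sum_{j=1}^{m-1}\overline F(j)e^{-jt}\rho(t)$, it follows that
\begin{equation}\label{eq:d}
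d_k'(t)=-2\sum_{j=1}^{m-1}\overline F(j)e^{-jt}d_{k+j}(t),\qquad m\le k\le n-m.
\end{equation}

Let $M(t)=\max_{m\le k<n}\theta^{-k}|d_k(t)|$. On the circle $d_k(0)=0$. On the line $|d_k(0)|=(k-1)/n\le\theta^k/((\theta-1)n)$, by Bernoulli's inequality. Thus $M(0)\le\varepsilon$ in both cases. For $k\le n-m$ we integrate \eqref{eq:d}, and for $k>n-m$ we use $\theta^{-k}|d_k|\le\theta^{m-n}\le\varepsilon$. Together these give
$$M(t)\le\varepsilon+\int_0^t\Big(2\sum_{j=1}^{m-1}\overline F(j)\theta^je^{-js}\Big)M(s)\,ds.$$
The factor in parentheses has integral $2\varphi(\theta)$ over $[0,\infty)$, so Gr\"onwall's inequality yields $M(t)\le\varepsilon e^{2\varphi(\theta)}$. The lemma follows because $b_k-p_k=e^{-a_kt}d_k$ and $a_k\ge1$.
\end{proof}

\bigskip

The second lemma recovers the remaining packages from $b_m,\dots,b_{2m}$. For continuous functions $x=(x_m,\dots,x_{2m})$ of time, write $\Delta x_k=x_k-x_{k+1}$ and define the linear functional
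\begin{align*}
\Psi_t[x]&=m\,x_m(t)-(m-1)\,x_{m+1}(t)\\
&\quad+2\int_0^t\sum_{i=1}^{m-1}\mathcal R(t-s,i)\Big(\Delta x_m(s)-\sum_{j=m-i}^{m-1}\overline F(j)\,\Delta^2x_{i+j}(s)\Big)ds.
\end{align*}

\begin{lemma}\label{L.Runs}
The expected proportion of packages still available at time $t$ equals $\Psi_t[b]$.
\end{lemma}

\begin{proof}
A \emph{run} is a maximal set of consecutive available packages; the untouched circle does not count as a run. Call a run \emph{long} if its length is at least $m$, and \emph{short} otherwise. A run of length $\ell$ contributes $(\ell-k+1)^+$ to $X_k$, and the untouched circle contributes $n$ for every $k<n$. Consequently:
\begin{itemize}
\item[i)] $\Delta X_m$ is the number of long runs;
\item[ii)] $\Delta^2X_\ell$ is the number of runs of length $\ell$, for $\ell\le n-3$;
\item[iii)] $mX_m-(m-1)X_{m+1}$ is the number of available packages outside short runs.
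\end{itemize}
Item (iii) accounts for the first line of $\Psi_t[b]$.

There are no short runs at time zero, and the first pick-up on the circle leaves a long run because $n>2m$. So every package lying in a short run at time $t$ belongs to exactly one short run that was split off from a \emph{long} run at some time $s\le t$. Once formed, a run of length $i$ evolves as a line of $i$ packages. By the strong Markov property, it retains on average $\mathcal R(t-s,i)$ packages at time $t$.

It remains to find how often such runs are formed. A run of length $\ell\ge m$ splits off its first $i<m$ packages as a run when a bundle of size at most $\ell-i$ is requested at its $(i+1)$st location. This occurs at rate $F(\ell-i)$, and the rate at the other end is the same. Let $g_\ell(s)$ be the expected number of runs of length $\ell$ at time $s$. By (i) and (ii), long runs produce runs of length $i$ at expected rate
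$$2\sum_{\ell\ge m}\big(1-\overline F(\ell-i)\big)g_\ell(s)=2n\Big(\Delta b_m(s)-\sum_{j=m-i}^{m-1}\overline F(j)\,\Delta^2b_{i+j}(s)\Big).$$
Multiplying by $\mathcal R(t-s,i)/n$, summing over $i$ and integrating over $s\in[0,t]$ gives the second line of $\Psi_t[b]$.
\end{proof}

\bigskip

The theorem now follows by replacing $b$ with $p$.

\bigskip

\begin{proof}[Proof of Theorem~\ref{T.Bounds}]
With $u=e^{-s}$ we have
$$p_k(s)=u^{k-\varphi'(1)}e^{2(\varphi(u)-\varphi(1))},\qquad\Delta p_k=(1-u)p_k,\qquad\Delta^2p_k=(1-u)^2p_k.$$
Hence the first line of $\Psi_t[p]$ is $(m-(m-1)e^{-t})p_m(t)$, which is the last term subtracted in \eqref{eq:alpha}. Since $|ds|=du/u$ and $t-s=t+\ln u$, the second line is the integral in \eqref{eq:alpha}. Thus $\Psi_t[p]=1-\alpha(t)$.

By Lemma~\ref{L.Blocks}, $|b_k(s)-p_k(s)|\le\delta e^{-s}$ for $m\le k\le2m$, where $\delta=\varepsilon\,\theta^{2m}e^{2\varphi(\theta)}$. Using $0\le\mathcal R(\cdot,i)\le i$ and $\int_0^te^{-s}ds\le1$, we obtain
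$$\big|\Psi_t[b]-(1-\alpha(t))\big|=\big|\Psi_t[b-p]\big|\le\delta\Big(2m-1+2\sum_{i=1}^{m-1}i(2+4i)\Big)\le3m^3\delta=c_\theta\,\varepsilon.$$
By Lemma~\ref{L.Runs}, $\Psi_t[b]$ equals $1-\mathcal C(t,n)/n$ on the circle and $1-\mathcal K(t,n)/n$ on the line. This proves both bounds.
\end{proof}

\section{Numerical example}\label{S.Numerical}

Take $m=2$, $\lambda=1$ and $P(B=2)=\eta$. Then $\varphi(y)=\eta y$ and $\mathcal R(s,1)=e^{-(1-\eta)s}$, and evaluating \eqref{eq:alpha} gives
$$1-\alpha(t)=\exp\big(-(1-\eta)t-2\eta(1-e^{-t})\big).$$
For $\eta=1$ and $t\to\infty$ this is Flory's constant $e^{-2}=0.135335\ldots$

In that case the finite-$n$ values can be found exactly. Conditioning on the first pick-up shows that $r_n=\mathcal R(\infty,n)$ satisfies $(n-1)r_n=2\sum_{j=0}^{n-2}r_j$ for $n\ge2$, with $r_0=0$ and $r_1=1$. A circle of $n$ packages leaves $r_{n-2}$ on average. Table~\ref{T.Pairs} illustrates the two rates in Theorem~\ref{T.Bounds}.

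\begin{table}[h]
\centering
\caption{Expected proportion of packages never collected when $P(B=2)=1$}\label{T.Pairs}
\begin{tabular}{lcccc}
\hline
$n$ & 6 & 8 & 10 & 12\\
\hline
Circle & 0.111111 & 0.133333 & 0.135238 & 0.135332\\
Line & 0.177778 & 0.169048 & 0.162399 & 0.157891\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{bartelt} M.~C. Bartelt. Random sequential filling of a finite line. \emph{Phys. Rev. A}, 43, 1991.

\bibitem{bp} M.~C. Bartelt and V.~Privman. Kinetics of irreversible adsorption of mixtures of pointlike and fixed-size particles: Exact results. \emph{Phys. Rev. A}, 44, 1991.

\bibitem{bonnier} B.~Bonnier, M.~Hontebeyrie, Y.~Leroyer, C.~Meyers, and E.~Pommiers. Adsorption of line segments on a square lattice. \emph{Phys. Rev. E}, 49, 1994. arXiv:cond-mat/9307043.

\bibitem{cao} J.~Cao, M.~Olvera-Cravioto, and Z.-J. Shen. Last-mile shared delivery: A discrete sequential packing approach. \emph{Math. Oper. Res.}, 45(4):1466--1497, 2020. arXiv:1805.05012.

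\bibitem{coffman} E.~G. Coffman, Jr., L.~Flatto, P.~Jelenkovi\'c, and B.~Poonen. Packing random intervals on-line. \emph{Algorithmica}, 22:448--476, 1998.

\bibitem{cohen} E.~R. Cohen and H.~Reiss. Kinetics of reactant isolation. I. One-dimensional problems. \emph{J. Chem. Phys.}, 38:680--691, 1963.

\bibitem{evans} J.~W. Evans. Random and cooperative sequential adsorption. \emph{Rev. Mod. Phys.}, 65:1281--1329, 1993.

\bibitem{fanmani} R.~Fan and N.~Mani. Multidisperse random sequential adsorption and generalizations. arXiv:2403.14051, 2024.

\bibitem{flory} P.~J. Flory. Intramolecular reaction between neighboring substituents of vinyl polymers. \emph{J. Amer. Chem. Soc.}, 61:1518--1521, 1939.

\bibitem{gerin} L.~Gerin. The Page--R\'enyi parking process. \emph{Electron. J. Combin.}, 22(4):P4.4, 2015.

\bibitem{mackenzie} J.~K. Mackenzie. Sequential filling of a line by intervals placed at random and its application to linear adsorption. \emph{J. Chem. Phys.}, 37:723--728, 1962.

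\bibitem{page} E.~S. Page. The distribution of vacancies on a line. \emph{J. Roy. Statist. Soc. Ser. B}, 21:364--374, 1959.

\bibitem{ps} M.~D. Penrose and A.~Sudbury. Exact and approximate results for deposition and annihilation processes on graphs. \emph{Ann. Appl. Probab.}, 15:853--889, 2005.

\bibitem{pinsky} R.~G. Pinsky. A new look at some aspects of one-dimensional random sequential adsorption and its continuum limit. arXiv:2608.04730, 2026.

\bibitem{renyi} A.~R\'enyi. On a one-dimensional problem concerning random space filling. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 3:109--127, 1958.

\bibitem{slavik} A.~Slav\'{\i}k. De Bruijn's short route to R\'enyi's parking constant. \emph{Amer. Math. Monthly}, 131, 2024.

\end{thebibliography}

\end{document}
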